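\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{con}[equation]{Construction}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bI}{\bar{\mathcal{I}}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the homotopy invariance of box products}
\author{Claude}
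\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Sagave and Schwede showed that the convolution product of simplicial
  sets indexed by finite sets and injections preserves weak
  equivalences between arbitrary objects. We give a short and
  self-contained proof of their theorem. It combines Quillen's
  Theorem~A with one observation: over an infinite set, the
  representatives of an element of a convolution product form a
  contractible poset. The companion theorem for tame actions of the
  injection monoid is a consequence.
\end{abstract}
\maketitle

\section{Introduction}

Day's convolution product \cite{Day} supplies the monoidal structure
of many diagram categories in homotopy theory, among them symmetric
spectra \cite{HSS} and $\cI$-spaces \cite{SS12}. Being a colimit, it
can usually be trusted to preserve weak equivalences only between
cofibrant objects. There are exceptions. Schwede showed that no
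cofibrancy is needed for orthogonal spaces
\cite[Theorem~1.3.2]{Sch}, and Sagave and Schwede \cite{SS21} found
the same behavior in two discrete settings, where the rotations used
in the orthogonal case do not exist. This note gives a simpler proof
of these two main results of \cite{SS21}.

\subsection*{\texorpdfstring{$\cI$}{I}-spaces}
We write $\cI$ for the category of finite sets and injections.
Functors from $\cI$ to sets and to simplicial sets are called
\emph{$\cI$-sets} and \emph{$\cI$-spaces}. The \emph{box product}
$X\boxtimes Y$ is the left Kan extension of
$(A,B)\mapsto X(A)\times Y(B)$ along the disjoint union
$\sqcup\colon\cI\times\cI\to\cI$. The \emph{$\cI$-equivalences} are
the maps that the homotopy colimit functor $X\mapsto X_{h\cI}$ takes
to weak equivalences.

\begin{theorem}[{\cite[Theorem~1.1]{SS21}}]\label{thm:I}
  If $X$ is any $\cI$-space and $f$ is any $\cI$-equivalence, then
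  $X\boxtimes f$ is an $\cI$-equivalence.
\end{theorem}

The idea of our proof is as follows. For $\cI$-sets $X$ and $Y$, an
element of $(X\boxtimes Y)(U)$ is represented by two disjoint finite
subsets $A,B\subseteq U$ together with an element of
$X(A)\times Y(B)$. The representatives of a given element form a
poset, and when $U$ is infinite there is enough room to contract it.
By Theorem~A, this makes the canonical map
$X_{h\cI}\times Y_{h\cI}\to(X\boxtimes Y)_{h\cI}$ a weak equivalence.

\subsection*{Tame \texorpdfstring{$M$}{M}-spaces}
We write $\omega=\{1,2,\dots\}$, and $M$ for the monoid of injections
$\omega\to\omega$. An action of $M$ on a simplicial set is
\emph{tame} if all simplices are finitely supported, and the box
product of two tame $M$-spaces consists of the pairs of simplices with
disjoint supports; see Definition~\ref{def:tame}. The
\emph{$M$-equivalences} are the maps that become weak equivalences on
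homotopy orbits.

\begin{theorem}[{\cite[Theorem~1.2]{SS21}}]\label{thm:M}
  If $V$ is any tame $M$-space and $f$ is any $M$-equivalence of tame
  $M$-spaces, then $V\boxtimes f$ is an $M$-equivalence.
\end{theorem}

We obtain this from the result about $\cI$-spaces, reversing the order
of \cite{SS21}. We do not revisit the application to presentably
symmetric monoidal $\infty$-categories given there.

\subsection*{Earlier work}
When one factor is flat, Theorem~\ref{thm:I} is due to Sagave and
Schlichtkrull \cite[Proposition~8.2]{SS12}. Sagave and Schwede prove
the general case in two ways. Both begin by developing the theory of
supports and of the box product of tame $M$-sets, and by showing that
evaluation at $\omega$ is strong monoidal. The first proof then
classifies tame $M$-sets \cite[Theorem~2.11]{SS21} and computes the
homotopy orbits of the pieces, using the contractibility of $BM$ and
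the freeness of certain finite group actions
\cite[Theorem~3.5]{SS21}. The second constructs a reflection onto flat
$\cI$-spaces and invokes the flat case \cite[Remark~5.9]{SS21}. Lenz
\cite[Section~2.1]{Len} proves $G$-global refinements, working with a
finer notion of support. Our proof of Theorem~\ref{thm:I} needs no
tame $M$-sets, no classification, and no flatness or cell induction.
Its only homotopical inputs are the facts (H1)--(H3) below.

Several ideas are borrowed. As in \cite{SS21}, we prove a product
formula for homotopy colimits, one simplicial degree at a time.
Computing homotopy colimits over $\cI$ at an infinite set is an idea
of J.~Smith \cite[Proposition~2.2.9]{Shi}; Lemma~\ref{lem:A} and
Proposition~\ref{prop:Smith} are a version of it.
Lemma~\ref{lem:moving} is a variant of the classical fact that finite
supports are closed under intersection, see \cite{GP} and
\cite[Proposition~2.3]{SS21}, and of Trnkov\'a's related theorem about
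set functors \cite{Trn}. The homotopy in
Proposition~\ref{prop:contractible} follows the pattern of Quillen's
conical contractions \cite[1.5]{Qui78}. What we add is
Proposition~\ref{prop:contractible} and the direct route from it to
the theorems.

\subsection*{Organization}
Section~\ref{sec:posets} contains the combinatorial part of the
argument. We prove Theorem~\ref{thm:I} in Section~\ref{sec:I} and
Theorem~\ref{thm:M} in Section~\ref{sec:M}.

\subsection*{Conventions}
We let $\bI$ be the category of all subsets of $\omega$ and all
injections between them, and we take $\cI$ to be the full subcategory
of finite subsets. Disjoint union is the functor
$A\sqcup B=\{2a-1\mid a\in A\}\cup\{2b\mid b\in B\}$, with its natural
injections $i^1\colon A\to A\sqcup B$ and $i^2\colon B\to A\sqcup B$.
The index category of \cite{SS21} is a skeleton of our $\cI$.
Restriction to it is an equivalence of diagram categories that
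preserves box products up to natural isomorphism and homotopy colimits
up to natural weak equivalence. For $A\subseteq B$, the \emph{image}
in $X(B)$ of an element of $X(A)$ always refers to the map induced by
the inclusion.

For a set-valued functor $X$ on a small category $\cC$, the category
of elements $\el_{\cC}X$ has objects $(c,x)$ with $x\in X(c)$, and its
morphisms $(c,x)\to(c',x')$ are the $f\colon c\to c'$ with $f_*x=x'$.
If $X$ takes values in simplicial sets, the homotopy colimit
$X_{h\cC}$ is the diagonal of the bisimplicial set of nerves
$[n]\mapsto N(\el_{\cC}X_n)$. We apply homotopical terms to categories
and posets through their nerves, and use the following standard facts
from \cite[\S1]{Qui73} and \cite[Section~IV.1]{GJ}.
\begin{enumerate}
\item[(H1)] Natural transformations induce homotopies. Hence a functor
  with an adjoint is a weak equivalence, and a non-empty directed
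  poset is contractible.
\item[(H2)] (Theorem~A) A functor $u\colon\cC\to\cE$ is a weak
  equivalence if, for every object $e$ of $\cE$, the comma category
  $u/e$ of pairs $(c,u(c)\to e)$ is contractible.
\item[(H3)] A degreewise weak equivalence of bisimplicial sets induces
  a weak equivalence of diagonals.
\end{enumerate}

\section{Posets of representatives}\label{sec:posets}

In this section we fix two $\cI$-sets $X$ and $Y$ and study the poset
whose components are the elements of their box product.

\begin{defn}
  For $U\subseteq\omega$, let $D(U)$ be the set of pairs $(A,B)$ of
  disjoint finite subsets of $U$, ordered by inclusion in both
  entries. We write $P(U)$ for the category of elements of the functor
  $(A,B)\mapsto X(A)\times Y(B)$ on $D(U)$. So $P(U)$ is the poset of
  quadruples $(A,B,x,y)$ with $(A,B)\in D(U)$, $x\in X(A)$ and
  $y\in Y(B)$, where one moves up by enlarging $A$ and $B$ and
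  replacing $x$ and $y$ by their images.
\end{defn}

An element of $X(S)$ that comes from several subsets of $S$ need not
come from their intersection. The next lemma says that it does once we
add a spare copy of~$S$.

\begin{lemma}\label{lem:moving}
  Let $S$ and $S'$ be disjoint finite subsets of $\omega$ of equal
  size. Let $A_1,\dots,A_n$ be subsets of $S$ with intersection $A$,
  where $n\geq1$, and let $x_i\in X(A_i)$ be elements that all have
  the same image $x\in X(S)$. Then there is an $x_0\in X(A\cup S')$
  such that, for every $i$, the images of $x_0$ and $x_i$ in
  $X(A_i\cup S')$ agree.
\end{lemma}
\begin{proof}
  Choose a bijection $s\mapsto s'$ from $S$ to $S'$. For
  $T\subseteq S$, define an injection
  \[
    f_T\colon S\to T\cup S'\ ,\qquad
    f_T(s)=\begin{cases} s&\text{if $s\in T$,}\\
      s'&\text{if $s\notin T$,}\end{cases}
  \]
  and set $x_0=(f_A)_*x$.

  Fix $i$. For $T\subseteq A_i$, let $z_T$ be the image of $(f_T)_*x$
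  in $X(A_i\cup S')$. Then $z_A$ is the image of $x_0$, and $z_{A_i}$
  is the image of $x_i$ because $f_{A_i}$ is the identity on $A_i$.
  For every $k$, the element $x$ comes from $X(A_k)$ and the
  injections $f_T$ and $f_{T\cap A_k}$ agree on $A_k$, so
  $z_T=z_{T\cap A_k}$. Starting from $T=A_i$ and intersecting with
  $A_1,\dots,A_n$ in turn gives $z_{A_i}=z_A$.
\end{proof}

\begin{prop}\label{prop:contractible}
  If $U$ is infinite, then every component of $P(U)$ is contractible.
\end{prop}
\begin{proof}
  By compactness, a map from a sphere to the realization of a
  component lands in the realization of a finite connected subposet
  $Q$. So it is enough to show that the inclusion $Q\to P(U)$ is
  homotopic to a constant map.

  Write the elements of $Q$ as $p=(A_p,B_p,x_p,y_p)$. Since $U$ is
  infinite, it has pairwise disjoint finite subsets $S,S',S''$ of
  equal size such that $S$ contains all $A_p$ and all $B_p$. Since $Q$
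  is connected, the image of $(x_p,y_p)$ in $X(S)\times Y(S)$ does not
  depend on $p$. We apply Lemma~\ref{lem:moving} to the $x_p$ with the
  spare copy $S'$, and to the $y_p$ with the spare copy $S''$. This
  gives an element
  \[
    c=\Bigl(\bigl(\textstyle\bigcap_pA_p\bigr)\cup S',\
    \bigl(\bigcap_pB_p\bigr)\cup S'',\ x_0,\ y_0\Bigr)\ \in\ P(U)\ .
  \]
  Let $p^+\in P(U)$ be the unique element above $p$ with underlying
  pair $(A_p\cup S',B_p\cup S'')$. The map $Q\to P(U)$,
  $p\mapsto p^+$, preserves the order, and the conclusion of the lemma
  says that $c\leq p^+$. So the inequalities
  \[ p\ \leq\ p^+\ \geq\ c \]
  hold for all $p\in Q$, and (H1) provides the homotopy.
\end{proof}

\begin{eg}
  The proposition fails for finite $U$. Let $X=Y$ be empty at the
  empty set and a point elsewhere. If $U$ has $n\geq3$ elements, then
  $P(U)$ is the face poset of the deleted product of an
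  $(n-1)$-simplex, which is an $(n-2)$-sphere. In this case the
  proposition amounts to the contractibility of $S^\infty$.
\end{eg}

\section{The box product of \texorpdfstring{$\cI$}{I}-spaces}\label{sec:I}

In this section we show that the hypothesis of Theorem~A only has to
be checked at infinite sets, and we deduce Theorem~\ref{thm:I}.

\begin{con}
  We extend every $\cI$-set or $\cI$-space $Z$ to $\bI$ by the
  directed colimit
  \[ Z(U)=\colim_{A\subseteq U\text{ finite}}Z(A)\ . \]
  An injection $f\colon U\to U'$ acts through the maps
  $Z(A)\to Z(f(A))$. In particular, $M$ acts on $Z(\omega)$.
\end{con}

\begin{lemma}\label{lem:A}
  Let $Z$ be an $\cI$-set, let $\cE=\el_{\bI}Z$, and let
  $\cE^\infty$ be the full subcategory of $\cE$ on the objects $(U,z)$
  with $U$ infinite.
  \begin{enumerate}[\em (i)]
  \item The inclusion $\cE^\infty\to\cE$ is a weak equivalence.
  \item A functor $u\colon\cC\to\cE$ is a weak equivalence if $u/e$ is
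    contractible for every object $e$ of $\cE^\infty$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The endofunctor $R(U,z)=(U\sqcup\omega,i^1_*z)$ of $\cE$ takes
  values in $\cE^\infty$, and $i^1$ is a natural transformation
  $\id\to R$. So $R$ is a homotopy inverse to the inclusion.

  (ii) Let $\cG$ be the comma category of all triples
  $(c,e,\varphi\colon u(c)\to e)$, and let $\cG^\infty$ be the full
  subcategory where $e$ lies in $\cE^\infty$. Projection to $e$ gives
  the vertical functors in the commutative diagram
  \[
    \xymatrix{
      \cC\ar[r]^-s\ar[dr]_u&\cG\ar[d]^{\pi}&
      \cG^\infty\ar[l]\ar[d]^{\pi^\infty}\\
      &\cE&\cE^\infty\ar[l]
    }
  \]
  The functor $s(c)=(c,u(c),\id)$ is left adjoint to the projection to
  $c$. The inclusion $\cG^\infty\to\cG$ is a weak equivalence by the
  argument for (i), with homotopy inverse
  $(c,e,\varphi)\mapsto(c,Re,i^1\varphi)$. It remains to see that
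  $\pi^\infty$ is a weak equivalence. An object of $\pi^\infty/e$ is a
  chain $u(c)\to e'\to e$ with $e'$ in $\cE^\infty$. Composing the
  chain defines a functor $\pi^\infty/e\to u/e$, and appending $\id_e$
  is right adjoint to it. So $\pi^\infty/e$ is contractible, and (H2)
  applies.
\end{proof}

The first application is Smith's comparison. Only its left half is
needed for Theorem~\ref{thm:I}.

\begin{prop}\label{prop:Smith}
  For every $\cI$-space $Z$, the natural maps
  \[ Z_{h\cI}\ \longrightarrow\ Z_{h\bI}\ \longleftarrow\ Z(\omega)_{hM} \]
  are weak equivalences.
\end{prop}
\begin{proof}
  By (H3) we may assume that $Z$ is an $\cI$-set. The left map is then
  the nerve of the inclusion $j\colon\el_{\cI}Z\to\el_{\bI}Z$.
  Replacing injections into $U$ by their images shows that $j/(U,z)$
  is equivalent to the poset of pairs $(A,x)$ where $A\subseteq U$ is
  finite and $x\in Z(A)$ represents $z$. This poset is non-empty and
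  directed because $Z(U)$ is a directed colimit. So $j$ is a weak
  equivalence by (H1) and (H2).

  The space $Z(\omega)_{hM}$ is the nerve of the full subcategory of
  $\cE^\infty$ on the objects $(\omega,z)$. Every object of
  $\cE^\infty$ is isomorphic to one of these, so the right map is a
  weak equivalence by Lemma~\ref{lem:A}~(i).
\end{proof}

Now let $X$ and $Y$ be $\cI$-sets. For $U\subseteq\omega$, consider
the comma category $\sqcup/U$ of injections $f\colon A\sqcup B\to U$
with $A$ and $B$ finite. The functor
\begin{equation}\label{eq:images}
  \sqcup/U\ \longrightarrow\ D(U)\ ,\qquad
  (A,B,f)\ \longmapsto\ (fi^1(A),fi^2(B))
\end{equation}
is fully faithful and surjective on objects. For finite $U$, the
pointwise formula for the left Kan extension therefore reads
\begin{equation}\label{eq:pi0}
  (X\boxtimes Y)(U)\ =\ \colim_{(A,B)\in D(U)}X(A)\times Y(B)
  \ =\ \pi_0P(U)\ .
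\end{equation}
Passing to directed colimits extends this to all $U\subseteq\omega$.
An injection $g\colon U\to U'$ sends the class of $(A,B,x,y)$ to the
class of $(g(A),g(B),g_*x,g_*y)$.

We write $(x,y)\mapsto[x,y]$ for the universal map
$X(A)\times Y(B)\to(X\boxtimes Y)(A\sqcup B)$. It defines a functor
\[
  \mu\colon\el_{\cI}X\times\el_{\cI}Y\to\el_{\cI}(X\boxtimes Y)\ ,
  \qquad((A,x),(B,y))\mapsto(A\sqcup B,[x,y])
\]
that is natural in $X$ and $Y$. The box product of $\cI$-spaces is
formed in each simplicial degree, so taking nerves and diagonals gives
the map in the next theorem.

\begin{theorem}\label{thm:product}
  For all $\cI$-spaces $X$ and $Y$, the natural map
  \[ \mu\colon X_{h\cI}\times Y_{h\cI}\ \longrightarrow\ (X\boxtimes Y)_{h\cI} \]
  is a weak equivalence.
\end{theorem}
\begin{proof}
  By (H3) we may assume that $X$ and $Y$ are $\cI$-sets. The inclusion
  $j\colon\el_{\cI}(X\boxtimes Y)\to\el_{\bI}(X\boxtimes Y)$ is a weak
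  equivalence by Proposition~\ref{prop:Smith}, so it suffices to show
  that $j\mu$ is one.

  Let $U$ be infinite and $z\in(X\boxtimes Y)(U)$. By \eqref{eq:pi0}
  we can view $z$ as a component of $P(U)$. An object of $j\mu/(U,z)$
  is an object $(A,B,f)$ of $\sqcup/U$ together with a pair
  $(x,y)\in X(A)\times Y(B)$ such that $f_*[x,y]=z$. So
  \eqref{eq:images} induces an equivalence of categories from
  $j\mu/(U,z)$ to the component $z$, which is contractible by
  Proposition~\ref{prop:contractible}. Lemma~\ref{lem:A}~(ii) finishes
  the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
  If $f$ is an $\cI$-equivalence, then $X_{h\cI}\times f_{h\cI}$ is a
  weak equivalence of simplicial sets. By Theorem~\ref{thm:product},
  so is $(X\boxtimes f)_{h\cI}$.
\end{proof}

We close the section by recovering the two supplements to
Theorem~\ref{thm:I} in \cite[Theorem~4.8 and Corollary~4.9]{SS21}.
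The projections $q^1\colon X\boxtimes Y\to X$ and
$q^2\colon X\boxtimes Y\to Y$ send the class of $(A,B,x,y)\in P(U)$ to
the images of $x$ in $X(U)$ and of $y$ in $Y(U)$.

\begin{cor}\label{cor:projections}
  For all $\cI$-spaces $X$ and $Y$, the projections induce a weak
  equivalence $q\colon(X\boxtimes Y)_{h\cI}\to X_{h\cI}\times Y_{h\cI}$.
\end{cor}
\begin{proof}
  For $\cI$-sets, $(i^1,i^2)$ is a natural transformation
  $\id\to q\mu$, so $q$ is a weak equivalence because $\mu$ is. The
  general case follows by (H3).
\end{proof}

A map $f$ of $\cI$-spaces is called an \emph{$\cN$-equivalence} if
$f(\omega)$ is a weak equivalence of simplicial sets.

\begin{prop}\label{prop:N}
  If $X$ is any $\cI$-space and $f$ is an $\cN$-equivalence, then
  $X\boxtimes f$ is an $\cN$-equivalence.
\end{prop}
\begin{proof}
  By Proposition~\ref{prop:contractible}, \eqref{eq:pi0} and (H3), the
  natural map
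  \[
    \hocolim_{(A,B)\in D(\omega)}X(A)\times Y(B)\ \longrightarrow\
    (X\boxtimes Y)(\omega)
  \]
  is a weak equivalence for every $\cI$-space $Y$. Its source is the
  diagonal of
  \[
    [k]\ \longmapsto\coprod_{A_0\subseteq\dots\subseteq A_k}
    X(A_0)\times\hocolim_{B\subseteq\omega-A_k}Y(B)\ ,
  \]
  where the $A_i$ and $B$ are finite subsets of $\omega$. The inner
  homotopy colimit is directed, so it maps by a weak equivalence to
  the colimit $Y(\omega-A_k)$ \cite[XII.3.5]{BK}. A bijection
  $\omega-A_k\cong\omega$ identifies this colimit with $Y(\omega)$,
  naturally in $Y$. So an $\cN$-equivalence induces a weak equivalence
  on every summand, and (H3) applies.
\end{proof}

\section{The box product of tame \texorpdfstring{$M$}{M}-spaces}\label{sec:M}

In this section we translate Theorem~\ref{thm:product} into a
statement about $M$-spaces. Definition~\ref{def:tame} and
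Construction~\ref{con:bullet} are taken from \cite{SS21}.

\begin{defn}\label{def:tame}
  An element $w$ of a left $M$-set is \emph{supported} on
  $A\subseteq\omega$ if $fw=w$ for all $f\in M$ that restrict to the
  identity on $A$. The $M$-set is \emph{tame} if each element has a
  finite supporting set, and then $\supp(w)$ denotes the intersection
  of the finite sets supporting $w$. For tame $M$-sets $V$ and $W$ we
  set
  \[ V\boxtimes W=\{(v,w)\in V\times W\mid\supp(v)\cap\supp(w)=\emptyset\}\ , \]
  with the diagonal action. A \emph{tame $M$-space} is a simplicial
  object in tame $M$-sets, and the box product of tame $M$-spaces is
  formed degreewise.
\end{defn}

\begin{con}\label{con:bullet}
  Let $W$ be a tame $M$-set, and let $w\in W$ be supported on a finite
  set $A$. Then for $f,g\in M$,
  \begin{equation}\label{eq:agree}
    f|_A=g|_A\quad\text{implies}\quad fw=gw\ .
  \end{equation}
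  Indeed, if $h\in M$ is a bijection extending $f|_A$, then $h^{-1}f$
  and $h^{-1}g$ both fix $w$. It follows from \eqref{eq:agree} that
  $fw$ is supported on $f(A)$. We thus get an $\cI$-set
  \[ W_\bullet(A)=\{w\in W\mid\text{$w$ is supported on $A$}\}\ , \]
  where an injection acts through any extension to an element of $M$.
  Inclusions induce inclusions, and $W_\bullet(\omega)=W$ as $M$-sets.
  The construction is functorial in $W$, so it also takes tame
  $M$-spaces to $\cI$-spaces.
\end{con}

The following lemma is also in \cite[Propositions~2.3 and~4.7]{SS21}.
We derive it from Lemma~\ref{lem:moving} and \eqref{eq:pi0}.

\begin{lemma}\label{lem:tame}
  Let $V$ and $W$ be tame $M$-sets.
  \begin{enumerate}[\em (i)]
  \item Every $w\in W$ is supported on $\supp(w)$.
  \item The projections $q^1$ and $q^2$ induce a natural isomorphism
    of $M$-sets
    $(V_\bullet\boxtimes W_\bullet)(\omega)\cong V\boxtimes W$.
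  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) It suffices to show that if $w$ is supported on finite sets
  $A_1$ and $A_2$, then it is fixed by every $g\in M$ that is the
  identity on $A=A_1\cap A_2$. Put $S=A_1\cup A_2$, and choose a set
  $S'$ of the same size that is disjoint from $S\cup g(S)$.
  Lemma~\ref{lem:moving} for $W_\bullet$ shows that $w$ is supported
  on $A\cup S'$. Choose $h\in M$ that agrees with $g$ on $S$ and is
  the identity on $S'$. Then $gw=hw$ by \eqref{eq:agree}, and $hw=w$
  because $h$ is the identity on $A\cup S'$.

  (ii) The poset $P(\omega)$ for $V_\bullet$ and $W_\bullet$ is the
  disjoint union, over $(v,w)\in V\times W$, of the posets of those
  $(A,B)\in D(\omega)$ for which $A$ supports $v$ and $B$ supports
  $w$. Such a poset is empty unless $(v,w)\in V\boxtimes W$. In that
  case it has the least element $(\supp(v),\supp(w))$ by (i), so it is
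  connected. The claim now follows from \eqref{eq:pi0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}]
  For tame $M$-spaces $V$ and $W$, Lemma~\ref{lem:tame},
  Proposition~\ref{prop:Smith} and Theorem~\ref{thm:product} provide
  chains of natural weak equivalences
  \[
    (V\boxtimes W)_{hM}\ \simeq\ (V_\bullet\boxtimes W_\bullet)_{h\cI}
    \ \simeq\ (V_\bullet)_{h\cI}\times(W_\bullet)_{h\cI}
    \ \simeq\ V_{hM}\times W_{hM}\ .
  \]
  The last term takes $M$-equivalences in $W$ to weak equivalences,
  and hence so does the first.
\end{proof}

Using Corollary~\ref{cor:projections} for the middle step shows that
the two projections induce a weak equivalence
$(V\boxtimes W)_{hM}\to V_{hM}\times W_{hM}$. Similarly,
Proposition~\ref{prop:N} and Lemma~\ref{lem:tame}~(ii) show that
$V\boxtimes-$ preserves underlying weak equivalences of tame
$M$-spaces. This recovers \cite[Theorems~3.4 and~3.5]{SS21}.

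\end{document}
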